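\documentclass[leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tang}{tang}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Boundedness and volumes of foliated surfaces]{Boundedness and the set of volumes for foliated surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

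\begin{document}

\begin{abstract}
We show that foliated surfaces of general type with fixed volume $K_\F^2$, and with $K_\F\cdot K_X$ bounded above, have models with canonical singularities in a bounded family. No assumption is made on the index. In particular, these two intersection numbers determine the Hilbert function of the canonical model up to finitely many possibilities.

We also prove that the set of volumes is well ordered when $K_\F\cdot K_X$ is bounded above, and when a given plurigenus is non-zero. This answers a question of Hacon--Langer in these cases, which include hyperelliptic fibrations of arbitrary genus.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The moduli theory of surfaces of general type rests on two theorems of Alexeev \cite{Alexeev}: stable surfaces of fixed volume are bounded, and the set of their volumes satisfies the descending chain condition (DCC). Foliations of general type on surfaces also have canonical models, by work of McQuillan \cite{McQ} (see also \cite{Brunella}), and one would like to know which numerical invariants bound them.

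Let $\F$ be a foliation with canonical singularities on a smooth complex projective surface $X$. Suppose that $K_\F$ is big, with Zariski decomposition $K_\F=P+N$. We consider the birational invariants
$$
\vol(\F):=P^2,\qquad k(\F):=P\cdot K_X,\qquad i(\F):=\min\{n\geq1 : nN \text{ is integral}\}.
$$
On the canonical model the first two are $K_\F^2$ and $K_\F\cdot K_X$. The third is called the \emph{index}.

Hacon--Langer \cite{HL} proved that $|mK_\F|$ is birational for some $m$ depending only on the Hilbert function of the canonical model, and Chen \cite{Chen} obtained boundedness under the same hypothesis. Some hypothesis is needed, by examples of L\"u \cite{Lu}. Passantino \cite{Pas} then showed that fixing $\vol(\F)$, $k(\F)$ and the index leaves finitely many Hilbert functions. He removed the condition on the index for certain special surfaces, but expected it to be necessary in general. This leaves the following problem.

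\begin{question}\label{Q}
Are foliated surfaces of general type with given $K_\F^2$ and $K_\F\cdot K_X$ bounded?
\end{question}

\noindent There are also boundedness theorems for the adjoint divisors $K_\F+\varepsilon K_X$, due to Spicer--Svaldi \cite{SS} and Chen--Zhu \cite{CZ}. They concern different birational models, and a bound on the adjoint volume does not bound $i(\F)$ (see Section \ref{Section example}). Our main result is that Question \ref{Q} has a positive answer, and that an upper bound for $K_\F\cdot K_X$ is enough.

\begin{theorem}\label{Thm main}
Fix $v>0$ and $c\in\RR$, and consider all foliated surfaces of general type with $\vol(\F)=v$ and $k(\F)\leq c$. Then the following hold.
\begin{enumerate}
\item There are finitely many families of smooth projective foliated surfaces such that each of these foliations is birational to a fibre with canonical singularities.
\item The invariants $i(\F)$ and $k(\F)$ take finitely many values.
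\item There is an integer $m=m(v,c)$ such that $|mK_\F|$ defines a birational map on every smooth model with canonical singularities.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The bound on $k(\F)$ cannot be dropped, and the condition $\vol(\F)=v$ cannot be weakened to $\vol(\F)\leq v$. Examples are given in Section \ref{Section example}.
\item As in \cite{Alexeev,HMX}, we first prove birational boundedness and then study the volume in a fixed family. The first step combines a theorem of Spicer--Svaldi with a new estimate for the adjoint volume, which involves neither $K_X^2$ nor the index (Proposition \ref{Prop adjoint}).
\item The difficulty in the second step is that non-canonical singularities may occur over a Zariski dense set of parameters, as observed by Pereira--Svaldi \cite[\S7]{PS}. Results on deformations of reduced foliations, such as \cite{CF}, therefore do not apply. We show that each such singularity lowers the volume by a positive amount, and that this amount is small outside a proper closed set of parameters.
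\item The proof uses Noetherian induction, and the bounds are not effective.
\end{enumerate}
\end{remark}

\begin{corollary}\label{Cor Hilbert}
Canonical models of foliated surfaces of general type with $K_\F^2=v$ and $K_\F\cdot K_X\leq c$ have finitely many Hilbert functions $m\mapsto\chi(mK_\F)$.
\end{corollary}

\subsection{Main results for the set of volumes}

Hacon--Langer \cite[Question 4]{HL} asked whether the set of volumes of foliated surfaces of general type is well ordered, that is, satisfies the DCC. For algebraically integrable foliations with leaves of fixed genus this set is discrete, by Han--Jiao--Li--Liu \cite{HJLL}. The proof of Theorem \ref{Thm main} also gives the following result, which needs no assumption on the leaves.

\begin{theorem}\label{Thm DCC}
For every $c\in\RR$, the set of volumes of foliated surfaces of general type with $k(\F)\leq c$ satisfies the DCC. In particular, these volumes have a positive lower bound depending only on $c$.
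\end{theorem}

\noindent This set is not discrete, already for $c=-2$.

\subsection{Main results for foliations with a non-zero plurigenus}

Two sharp lower bounds have recently been obtained without any condition on $k(\F)$. Guo--Hu--L\"u \cite{GHL} proved that $\vol(\F)\geq1/6$ if $h^0(K_\F)>0$, and announced that their method extends to higher plurigenera. L\"u--Zhang \cite{LZ} proved that $\vol(\F)\geq1/15$ for non-isotrivial hyperelliptic fibrations. We prove well-ordering in these situations.

\begin{theorem}\label{Thm pluri}
For every $m\geq1$, the set of volumes of foliated surfaces of general type with canonical singularities and $h^0(mK_\F)>0$ satisfies the DCC.
\end{theorem}

\begin{corollary}\label{Cor classes}
The DCC holds for the volumes of the following foliations of general type:
\begin{enumerate}
\item foliations on irregular surfaces that are not algebraically integrable;
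\item foliations induced by hyperelliptic fibrations, all genera being taken together.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not answer the question of Hacon--Langer in full. By Theorems \ref{Thm DCC} and \ref{Thm pluri}, along a sequence with strictly decreasing volumes both $k(\F)$ and the least $m$ with $h^0(mK_\F)>0$ would have to tend to infinity.
\end{remark}

\subsection{Outline of the paper}

Section \ref{Section prelim} collects the results that we quote.

In Section \ref{Section main} we prove Theorem \ref{Thm main}, Corollary \ref{Cor Hilbert} and Theorem \ref{Thm DCC}.

Section \ref{Section example} shows by examples that the hypotheses of Theorem \ref{Thm main} are needed.

In Section \ref{Section pluri}, which is independent of Section \ref{Section main}, we prove Theorem \ref{Thm pluri} and Corollary \ref{Cor classes}.

\section{Preliminaries}\label{Section prelim}

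\noindent We work over $\CC$. General references for foliated surfaces are \cite{Brunella,McQ}.

\subsection{Foliations and their singularities}

A foliation $\F$ on a smooth surface $X$ is a saturated invertible subsheaf $T_\F\subseteq T_X$. We write $K_\F$ for its dual and $N_\F^*\subseteq\Omega_X^1$ for the conormal bundle, so that $K_X=K_\F+N_\F^*$. We denote by $d_\F\colon\mathcal O_X\to K_\F$ the derivative along the leaves. A \emph{family} of foliated surfaces consists of a smooth projective family of surfaces $\mathcal X\to T$ over a variety, a line bundle $\mathcal K$, and a section of $T_{\mathcal X/T}\otimes\mathcal K$ with isolated zeros on each fibre.

A singular point of $\F$ is \emph{elementary} if the linear part of a local generator is not nilpotent. It is \emph{reduced} if moreover the ratio of the eigenvalues is not a positive rational number. We call it a \emph{node of type $(p,q)$}, for coprime positive integers $p$ and $q$, if $\F$ is generated in suitable analytic coordinates by
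$$
px\,\partial_x+qy\,\partial_y.
$$
The \emph{canonical} singularities on a smooth surface are the elementary ones that are not nodes \cite[\S I.1]{McQ}. If $\F$ has canonical singularities and $\pi\colon X'\to X$ is a sequence of blow-ups, then $K_{\F'}-\pi^*K_\F$ is effective and exceptional. By Seidenberg's theorem every foliated surface has a model with reduced singularities, which may be taken relatively minimal \cite[Chapters 1 and 5]{Brunella}.

It follows that the plurigenera and $\vol(\F)$, $k(\F)$, $i(\F)$ are the same on all smooth models with canonical singularities. For an arbitrary foliation they are defined on such a model, and $\F$ is \emph{of general type} if $\vol(\F)>0$. On any smooth model $\vol(\F)\leq\vol(K_\F)$, since sections can be pushed forward.

\subsection{The Zariski decomposition}

A pseudoeffective $\QQ$-divisor $D$ on a smooth projective surface is uniquely a sum $D=P+N$, where $P$ is nef, $N$ is effective with negative definite support, and $P\cdot N=0$. One has $\vol(D)=P^2$. The negative part is minimal: if $E$ is effective and $D-E$ is nef, then $E\geq N$. We also use Siu's inequality \cite[Theorem 2.2.15]{Laz}: if $A$ and $B$ are nef and $A^2>2A\cdot B$, then $A-B$ is big.

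An \emph{$\F$-chain} is a chain $C_1,\dots,C_r$ of smooth invariant rational curves with $C_j^2\leq-2$, such that $C_1$ contains one singular point of $\F$, every other $C_j$ contains two, and all these points are reduced and non-degenerate. By the Camacho--Sad formula their eigenvalue ratios are negative rational numbers.

\begin{theorem}[McQuillan \cite{McQ}; see {\cite[Chapters 8 and 9]{Brunella}}]\label{Thm McQ}
Let $(X,\F)$ be reduced and relatively minimal, and suppose that $K_\F$ is pseudoeffective, with Zariski decomposition $P+N$.
\begin{enumerate}
\item The support of $N$ is a disjoint union of $\F$-chains. Contracting them gives a projective surface $Y$, and $P$ is the pullback of the canonical divisor of the induced foliation. Each singular point of $Y$ is the quotient of $(\CC^2,0)$ by $(x,y)\mapsto(\zeta x,\zeta^qy)$, where $\zeta=e^{2\pi\sqrt{-1}/n}$ and $\gcd(q,n)=1$, and the foliation lifts to $\partial_x$.
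\item Either a positive multiple of $K_\F$ has a non-zero section, or $\F$ is birational to a Hilbert modular foliation, that is, a tautological foliation on a compactified quotient of the bidisc by an irreducible lattice.
\end{enumerate}
\end{theorem}

\noindent Hilbert modular foliations are not of general type. There are countably many of them up to birational equivalence, because the lattices are arithmetic \cite{Margulis}.

\subsection{Adjoint divisors and Hilbert functions}

\begin{theorem}[Spicer--Svaldi, {\cite[Theorem 1.4]{SS}}]\label{Thm SS}
There are a rational number $\varepsilon\in(0,1)$ and a positive integer $M$, with $M\varepsilon\in\ZZ$, such that $|M(K_\F+\varepsilon K_X)|$ defines a birational map whenever $X$ is a smooth projective surface, $\F$ has canonical singularities and $K_\F$ is big.
\end{theorem}

The \emph{canonical model} of a foliation of general type is obtained by contracting all curves with $P\cdot C=0$. Its singular points are either rational or cusps, and $K_\F$ is not $\QQ$-Cartier at the cusps \cite{McQ}. The \emph{$\QQ$-index} is the least $n\geq1$ such that $nK_\F$ is Cartier wherever $K_\F$ is $\QQ$-Cartier. It divides $i(\F)$, since a line bundle of degree zero on the exceptional curves of a rational singularity descends.

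\begin{theorem}[Passantino, \cite{Pas}]\label{Thm Pas}
Canonical models of foliated surfaces of general type with fixed $K_\F^2$, $K_\F\cdot K_X$ and $\QQ$-index have finitely many Hilbert functions.
\end{theorem}

\section{Proof of the main theorems for bounded $K_\F\cdot K_X$}\label{Section main}

\subsection{An estimate for the adjoint volume}

The Hodge index theorem bounds the volume of $K_\F+tK_X$ by $(P^2+tP\cdot K_X)^2/P^2$. This is of no use until $P^2$ is known to be bounded below, and we replace it by the following.

\begin{proposition}\label{Prop adjoint}
Let $(X,\F)$ be reduced, relatively minimal and of general type. If $t>0$ is rational and $K_\F+tK_X$ is big, then
$$
\vol(K_\F+tK_X)\leq2(1+t)\bigl(\vol(\F)+t\,k(\F)\bigr).
$$
\end{proposition}

\begin{proof}
Write $K_\F=P+N$ and let $S$ be the reduced divisor $\Supp N$. We claim that $N_\F^*+aS$ is not big for any integer $a\geq1$.

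Since $S$ is invariant and has simple normal crossings, $N_\F^*\otimes\mathcal O_X(S)$ is a subsheaf of $\Omega_X^1(\log S)$. The case $a=1$ is therefore the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}. Let $C$ be a component of $S$ containing $z$ singular points of $\F$. Then $N_\F\cdot C=C^2+z$ by \cite[Chapter 2]{Brunella}, and hence
$$
(N_\F^*+S)\cdot C=(S-C)\cdot C-z\leq0.
$$
Take $G\in|n(N_\F^*+aS)|$, and let $G_S$ be its part supported on $S$. The above inequality shows that $G_S-n(a-1)S$ has non-positive degree on every component of $S$. As $S$ is negative definite, this divisor is effective. Thus $h^0(n(N_\F^*+aS))=h^0(n(N_\F^*+S))$ for all $n\geq1$, which proves the claim.

Now let $K_\F+tK_X=Q+Z$ be the Zariski decomposition. From $K_X=K_\F+N_\F^*$ we get
$$
Q-(1+t)P+Z=tN_\F^*+(1+t)N\leq t(N_\F^*+aS)
$$
for large $a$. Hence $Q-(1+t)P$ is not big. By Siu's inequality,
$$
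Q^2\leq2(1+t)\,P\cdot Q\leq2(1+t)\,P\cdot(K_\F+tK_X).\qedhere
$$
\end{proof}

\subsection{Birational boundedness}

For $d\geq1$, consider tuples $z=(S,\ell_0,\dots,\ell_3)$, where $S\subseteq\PP^{d+1}$ is an integral surface of degree at most $d$ and the $\ell_j$ are linear forms. We require that $\ell_0\neq0$ on $S$, and that $x=\ell_1/\ell_0$ and $y=\ell_2/\ell_0$ satisfy $dx\wedge dy\neq0$ on $S$. These tuples are parametrized by a scheme $\mathcal P_d$ of finite type. We let $\F_z$ be the foliation defined on a resolution of $S$ by the form
$$
dy-\frac{\ell_3}{\ell_0}\,dx.
$$

\begin{lemma}\label{Lemma birational}
Given $v$ and $c$, there is $d$ such that every foliation of general type with $\vol(\F)\leq v$ and $k(\F)\leq c$ is birational to $\F_z$ for some $z\in\mathcal P_d$.
\end{lemma}

\begin{proof}
Take a reduced relatively minimal model, and put $L=M(K_\F+\varepsilon K_X)$ as in Theorem \ref{Thm SS}. Choose $s_0,s_1,s_2\in H^0(L)$ such that $x=s_1/s_0$ and $y=s_2/s_0$ are algebraically independent. The Wronskians
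$$
w_1=s_0^2\,d_\F x,\qquad w_2=s_0^2\,d_\F y
$$
are regular sections of $K_\F+2L$. They are not both zero, so we may assume $w_1\neq0$. Then $\F$ is defined by $dy-(w_2/w_1)\,dx$.

The space $H^0(K_\F+3L)$ contains $w_1H^0(L)$, so it defines a birational map onto a surface $S$. The sections $s_0w_1$, $s_1w_1$, $s_2w_1$, $s_0w_2$ give the required linear forms. Finally, $K_\F+3L=(1+3M)(K_\F+tK_X)$ with $0<t<1$, and Proposition \ref{Prop adjoint} gives
$$
\deg S\leq\vol(K_\F+3L)\leq4(1+3M)^2(v+|c|).
$$
The linear span of $S$ has dimension at most $\deg S+1$, which completes the proof.
\end{proof}

\subsection{The loss of volume at a node}

\begin{lemma}\label{Lemma node}
Let $\F$ be a foliation with elementary singularities on a smooth projective surface $X$. Suppose that $K_\F$ is big, with Zariski decomposition $P+N$, and that no node lies on $\Supp N$. If the nodes have types $(p_1,q_1),\dots,(p_s,q_s)$, then
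$$
P^2-\sum_{j=1}^s\frac1{p_jq_j}\leq\vol(\F)\leq P^2,
$$
and the second inequality is strict when $s\geq1$.
\end{lemma}

\begin{proof}
At a node of type $(p,q)$, perform toric blow-ups until the ray spanned by $(p,q)$ appears. The vector field $px\partial_x+qy\partial_y$ lifts to a holomorphic vector field, whose only divisorial zero is a simple zero along the curve corresponding to that ray. The singular points of the new foliation have negative eigenvalue ratio. Doing this at all nodes gives a model $\pi\colon X'\to X$ with canonical singularities and
$$
K_{\F'}=\pi^*K_\F-E,\qquad E=E_1+\dots+E_s,
$$
where $\ord_{E_j}$ is the monomial valuation with weights $(p_j,q_j)$.

Thus $H^0(mK_{\F'})$ is the subspace of $H^0(mK_\F)$ defined by the conditions $\ord_{E_j}\geq m$. The $j$-th of these imposes at most
$$
\#\{(a,b)\in\ZZ_{\geq0}^2 : p_ja+q_jb<m\}=\frac{m^2}{2p_jq_j}+O(m)
$$
linear conditions. This proves both inequalities.

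Suppose that $\vol(\F)=P^2$, and let $K_{\F'}=Q+N'$ be the Zariski decomposition. By minimality of the negative part of $\pi^*K_\F$, the divisor
$$
G:=N'+E-\pi^*N\equiv\pi^*P-Q
$$
is effective. We have $0=P^2-Q^2=(\pi^*P+Q)\cdot G$, so $\pi^*P\cdot G=Q\cdot G=0$ and hence $G^2=0$. The Hodge index theorem gives $G\equiv0$, so $G=0$. No $E_j$ is a component of $\pi^*N$, and therefore $s=0$.
\end{proof}

\subsection{Variation of the volume in a family}

\begin{proposition}\label{Prop family}
Let $Z\subseteq\mathcal P_d$ be an irreducible closed subset in which the parameters of foliations of general type are Zariski dense. Then there are a number $w>0$ and a dense open set $U\subseteq Z$ with the following properties.
\begin{enumerate}
\item We have $\vol(\F_z)\leq w$ for all $z\in U$.
\item For each $\delta>0$, the set $\{z\in U:\vol(\F_z)\leq w-\delta\}$ is not dense in $Z$.
\item The foliations $\F_z$ with $z\in U$ and $\vol(\F_z)=w$ are birational to fibres with canonical singularities of a single family. They have the same invariants $k$ and $i$, and for some $m$ all their $m$-th pluricanonical maps are birational.
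\end{enumerate}
\end{proposition}

\begin{proof}
The algebraic closure of $\CC(Z)$ is abstractly isomorphic to $\CC$, so the foliation over the geometric generic point of $Z$ has a reduced relatively minimal model $(X_\eta,\F_\eta)$. Spreading it out, we obtain a generically finite dominant morphism $T\to Z$ and a family $(X_t,\F_t)_{t\in T}$, such that $\F_t$ is birational to $\F_z$ when $t$ maps to $z$. We will finitely many times replace $T$ by a generically finite cover or a dense open subset. At the end, $U$ will be a dense open set contained in the image of $T$. Note that $K_{\F_t}$ is big for a dense set of $t$.

\smallskip
\emph{Step 1: a positive multiple of $K_{\F_\eta}$ has a non-zero section.} If $K_{\F_\eta}$ were not pseudoeffective, it would have negative degree on an ample divisor. The same would then hold for all $t$ in a dense open set, which is impossible.

Suppose that no multiple has a section. A very general fibre is isomorphic to $(X_\eta,\F_\eta)$ through an isomorphism of ground fields. By Theorem \ref{Thm McQ}(2), it is birational to one of the countably many Hilbert modular foliations. The set of $t$ such that $\F_t$ is birational to a given foliation is a countable union of constructible sets, as one sees by parametrizing the graphs in Hilbert schemes. Since $\CC$ is uncountable, one of these constructible sets is dense. Hence $\F_t$ is Hilbert modular on a dense open set, contradicting the density of the fibres of general type.

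\smallskip
\emph{Step 2: the Zariski decomposition spreads out.} Write $K_{\F_\eta}=P_\eta+N_\eta$. By Step 1 and minimality of the negative part, $P_\eta\sim_\QQ G_\eta$ for an effective $\QQ$-divisor $G_\eta$. Spread out this equivalence, and spread out the components of $G_\eta$ and $N_\eta$ to flat families of distinct integral curves. Their intersection numbers are then independent of $t$.

A curve on which $P_t$ is negative must be one of the finitely many components of $G_t$. On these, $P_t$ has the same degrees as $P_\eta$. So $P_t$ is nef, and $K_{\F_t}=P_t+N_t$ is the Zariski decomposition for every $t\in T$. Put
$$
w:=P_\eta^2=\vol(K_{\F_t}).
$$
Then $w>0$, and (1) holds. As $K_{\F_\eta}$ is big, some multiple $mK_{\F_\eta}$ is the sum of a very ample divisor and an effective divisor. We may assume that the same is true of every $mK_{\F_t}$.

\smallskip
\emph{Step 3: the nodes.} We may assume that the singular points of the $\F_t$ are given by disjoint sections $\sigma_1,\dots,\sigma_r$, and that they are all elementary. We may also assume that each section lies either on $\Supp N_t$ for all $t$ or on $\Supp N_t$ for no $t$. The invariant $\mathrm{tr}^2/\det$ of the linear part at $\sigma_j(t)$ defines a morphism $\chi_j\colon T\to\PP^1$. At a node of type $(p,q)$ its value is $(p+q)^2/pq$. Since $\F_\eta$ is reduced, each set
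$$
W_{j,p,q}:=\left\{t\in T:\chi_j(t)=\frac{(p+q)^2}{pq}\right\}
$$
is a proper closed subset of $T$. If $\sigma_j$ lies on $\Supp N_t$, its eigenvalue ratio is a negative constant by Theorem \ref{Thm McQ}(1), so it is never a node. Thus Lemma \ref{Lemma node} applies to every fibre.

If $\vol(\F_t)\leq w-\delta$, the lemma shows that $t\in W_{j,p,q}$ for some $j,p,q$ with $pq\leq r/\delta$. There are finitely many such triples, which proves (2). If $\vol(\F_t)=w$, the lemma shows that $\F_t$ has no nodes, and so has canonical singularities. In that case $k(\F_t)=P_\eta\cdot K_{X_\eta}$, and $i(\F_t)$ is the least common denominator of the coefficients of $N_\eta$. Together with Step 2, this proves (3).
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{Thm main}]
Take $d$ as in Lemma \ref{Lemma birational}. We prove the conclusions for the foliations parametrized by any subset $\Sigma\subseteq\{z\in\mathcal P_d:\vol(\F_z)=v\}$, by Noetherian induction on the closure $Z$ of $\Sigma$. We may assume that $Z$ is irreducible. Let $w$ and $U$ be given by Proposition \ref{Prop family}. Since $\Sigma\cap U$ is dense in $Z$, parts (1) and (2) give $w=v$. Part (3) then proves the conclusions for $\Sigma\cap U$, and the induction hypothesis applies to $\Sigma\setminus U$.
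\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor Hilbert}]
By Theorem \ref{Thm main}(2), the number $K_\F\cdot K_X$ and the $\QQ$-index take finitely many values. Now apply Theorem \ref{Thm Pas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm DCC}]
Suppose that there is a sequence of foliations of general type with $k\leq c$ and strictly decreasing volumes. By Lemma \ref{Lemma birational} they are birational to foliations $\F_{z_n}$ with $z_n\in\mathcal P_d$, for a single $d$. Let $Z$ be minimal among the closed sets containing infinitely many $z_n$, and discard the other terms. Then $Z$ is irreducible, and every subsequence is dense in $Z$.

Apply Proposition \ref{Prop family} to $Z$. All but finitely many $z_n$ lie in $U$, so $\vol(\F_{z_n})\leq w$ for large $n$. As the volumes strictly decrease, there is $\delta>0$ with $\vol(\F_{z_n})\leq w-\delta$ for all large $n$. This contradicts part (2) of the proposition.
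\end{proof}

\section{Example of unbounded index: Logarithmic foliations on $\PP^2$}\label{Section example}

\noindent Let $L_j=\{\ell_j=0\}$, for $j=1,\dots,4$, be lines in general position in $\PP^2$. For $n\geq2$, let $\F_n$ be defined by
$$
-n\frac{d\ell_1}{\ell_1}+\frac{d\ell_2}{\ell_2}+\sqrt2\,\frac{d\ell_3}{\ell_3}+(n-1-\sqrt2)\frac{d\ell_4}{\ell_4}.
$$
Then $K_{\F_n}$ is the class $H$ of a line, and there are seven singular points. The point $L_1\cap L_2$ is a node of type $(1,n)$. The other five intersection points have irrational eigenvalue ratio, and the last point is a non-degenerate critical point of a local first integral. These six points are reduced.

Let $Y\to\PP^2$ be the weighted blow-up of $L_1\cap L_2$ with weights $(1,n)$, and let $E$ be its exceptional curve. Then $E^2=-1/n$ and $K_Y=-3H+nE$, and the foliation has canonical divisor $H-E$. The surface $Y$ is toric. The degrees of $H-E$ on its boundary curves $L_1,L_2,L_3,E$ are $1-1/n$, $0$, $1$, $1/n$, so $H-E$ is nef. Its pullback is the positive part on the resolution used in Lemma \ref{Lemma node}. Hence
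$$
\vol(\F_n)=1-\frac1n,\qquad k(\F_n)=-2.
$$
Since $i(\F)\vol(\F)=i(\F)P\cdot K_\F$ is always an integer, we have $i(\F_n)\geq n$.

Thus the set in Theorem \ref{Thm DCC} can have accumulation points, and Theorem \ref{Thm main} fails if the volume is only bounded above. The adjoint volumes of the $\F_n$ are nevertheless bounded, by Proposition \ref{Prop adjoint}.

\begin{remark}
The bound on $k(\F)$ is also needed in Theorem \ref{Thm main}. Let $\F$ be induced by a non-isotrivial semistable fibration of genus $g\geq2$. Pull it back by a double cover of the base branched at $2r$ general points. The resulting foliation has volume $2\vol(\F)$, while its invariant $k$ equals $2k(\F)+2r(2g-2)$.
\end{remark}

\section{The case of a non-zero plurigenus: Local contributions to the volume and applications}\label{Section pluri}

\noindent We now drop the bound on $k(\F)$. Instead we use a pluricanonical form to write the volume as a sum of local terms. For $m=1$, a decomposition of this kind was used in \cite{GHL} to obtain the lower bound $1/6$. The new ingredient is an integral formula for the term at a quotient singularity, which is monotone in its parameters.

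Recall that sums and products of two DCC sets of non-negative numbers satisfy the DCC, as does the additive monoid generated by such a set. Fix $m\geq1$, and let $\mathcal M$ be the additive monoid generated by the numbers
$$
\frac1{60}\cdot\frac{aa'}{1+a},\qquad a,a'\in\tfrac1m\ZZ_{>0}.
$$
Then $\mathcal M$ satisfies the DCC.

\subsection{Decomposition of the volume}

Let $\F$ be reduced, relatively minimal and of general type, and let $s\in H^0(mK_\F)$ be non-zero. We work on the surface $Y$ of Theorem \ref{Thm McQ}(1), and write $P$ for the canonical divisor of the foliation there. For $p\in Y$ let $n_p$ be the order of the local group, so $n_p=1$ at smooth points. Write
$$
P\sim_\QQ D:=\tfrac1m\operatorname{div}(s)=\sum_Ca_CC+\sum_I\beta_II,
$$
where the curves $C$ are not invariant and the curves $I$ are invariant. We use the standard formulas (see \cite[Chapter 2]{Brunella})
\begin{equation}\label{Eq index}
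P\cdot C+C^2=\sum_p\tang_p(C),\qquad P\cdot I=e_I+\sum_{p\in I}\Bigl(1-\frac1{n_p}\Bigr),
\end{equation}
in which $e_I\geq-2$ is an integer. Here $\tang_p(C)=n_p^{-1}\dim\mathcal O/(h,\xi(h))$, where $h$ is an equation of $C$ and $\xi$ generates the foliation on the local smooth cover. Local intersection numbers are likewise computed on the cover and divided by $n_p$.

Put $b_C=a_C/(1+a_C)$. Eliminating $C^2$ between \eqref{Eq index} and $P\cdot C=a_CC^2+(D-a_CC)\cdot C$, we obtain
\begin{equation}\label{Eq volume}
P^2=\sum_I\beta_I\,P\cdot I+\sum_p\mu_p,\qquad
\mu_p:=\sum_Cb_C\Bigl(a_C\tang_p(C)+\bigl((D-a_CC)\cdot C\bigr)_p\Bigr).
\end{equation}
If $n_p\leq6$, then $\mu_p\in\mathcal M$. Through a singular point $p$ of $Y$ there is just one local invariant branch. Let $\beta_p$ be its coefficient in $D$, possibly zero, and set
$$
\nu_p:=\mu_p+\beta_p\Bigl(1-\frac1{n_p}\Bigr)\geq0.
$$

\subsection{The contribution of a quotient singularity}

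\begin{proposition}\label{Prop local}
For fixed $m$ and $\beta$, the set of all possible values of $\nu_p$ at singular points with $\beta_p=\beta$ satisfies the DCC.
\end{proposition}

\begin{proof}
Put $n=n_p$ and use the coordinates of Theorem \ref{Thm McQ}(1). The section $s$ lifts to an invariant form $f(x,y)\,dx^m$, where
$$
f=(\text{unit})\cdot y^{m\beta}\prod_j\bigl(x-x_j(y)\bigr)^{ma_j}.
$$
The \emph{roots} $x_j$ are distinct Puiseux series, of orders $r_j=\ord_yx_j\in\QQ_{>0}\cup\{\infty\}$. Put $b_j=a_j/(1+a_j)$. Tangency numbers with $\partial_x$ are orders of discriminants, and intersection numbers are orders of resultants. Hence
\begin{equation}\label{Eq roots}
n\mu_p=\sum_{j\neq l}b_ja_l\ord_y(x_j-x_l)+\beta\sum_jb_j.
\end{equation}

\emph{Step 1: symmetries of the roots.} Let $\Lambda\subseteq\ZZ^2$ be the lattice of exponents of invariant Laurent monomials. It has index $n$, and its dual is $\Lambda^*=\ZZ^2+\ZZ(1/n,q/n)$. The group $\Lambda^*$ permutes the roots belonging to each curve $C$. An element $\theta=(\theta_1,\theta_2)$ acts by multiplying the coefficient of $y^r$ by
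$$
\exp\bigl(2\pi\sqrt{-1}\,(r\theta_2-\theta_1)\bigr).
$$
This action combines the monodromy around $y=0$ with the local group.

If there is a unique root of maximal order, it is fixed by $\Lambda^*$. It is then a convergent power series in $y$ which transforms like $x$, and we subtract it from $x$. We may therefore assume:
\begin{itemize}
\item[$(*)$] if there are any roots, then either $0$ is a root or at least two roots have maximal order.
\end{itemize}
We reserve the index $j=0$ for the root $0$, and put $a_0=b_0=0$ if it is absent.

For $r\in\QQ_{>0}$, let $(u,-ru)$ be the primitive vector of $\Lambda$ on the ray spanned by $(1,-r)$. The form $\theta\mapsto r\theta_2-\theta_1$ maps $\Lambda^*$ onto $\frac1u\ZZ$, and its kernel is generated by $(ru,u)/n$. We draw three consequences.

First, the orbits of $\Lambda^*$ on the leading coefficients of roots of order $r$ have size $u$. So the number of such roots on each curve $C$ is divisible by $u$. We can thus divide the non-zero roots into \emph{packets} $\alpha$, each consisting of $u_\alpha$ roots with common order $r_\alpha$ and common weight $a_\alpha$, where $u_\alpha$ is the integer $u$ attached to $r_\alpha$.

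Second, define
$$
\varphi(t):=\beta+t+\sum_ja_j\min(r_j,t),\qquad t\geq0.
$$
Then $m\varphi(r)$ is the order of the invariant function $x^mf$ for the weights $(r,1)$. Since $(ru,u)/n\in\Lambda^*$, it follows that
\begin{equation}\label{Eq h}
h_\alpha:=\frac{u_\alpha\varphi(r_\alpha)}n\in\tfrac1m\ZZ_{>0}.
\end{equation}

Third, write $\ord_y(x_j-x_l)=\min(r_j,r_l)+\epsilon_{jl}$ for $j\neq l$. We claim that
\begin{equation}\label{Eq extra}
\epsilon_p:=\frac1n\sum_{j\neq l}b_ja_l\epsilon_{jl}\in\mathcal M.
\end{equation}
Fix curves $C,C'$ and rational numbers $r,\epsilon>0$. Consider the pairs of roots $x_j$ of $C$ and $x_l$ of $C'$ with $r_j=r_l=r$ and $\epsilon_{jl}=\epsilon$. Send such a pair to the leading coefficients of $x_j$ and of $x_j-x_l$. This is a $\Lambda^*$-equivariant map to $(\CC^*)^2$. The stabilizer of the first coordinate has index $u$, and is generated by $(1,0)$ and $(ru,u)/n$. It acts on the second coordinate through the group generated by $\exp(2\pi\sqrt{-1}\,\epsilon u/n)$. So the number of pairs is divisible by $u$ times the denominator of $\epsilon u/n$. Its product with $\epsilon/n$ is therefore an integer, which proves \eqref{Eq extra}.

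\smallskip
\emph{Step 2: an integral formula.} Put $\gamma=\beta+\sum_{j\neq0}a_jr_j$. Then
$$
b_j\Bigl(\beta+\sum_{l\neq j}a_l\min(r_j,r_l)\Bigr)=
\begin{cases}b_j\varphi(r_j)-a_jr_j&\text{if }j\neq0,\\ b_0\gamma&\text{if }j=0.\end{cases}
$$
Summing over $j$ and using \eqref{Eq roots} and \eqref{Eq h}, we find
\begin{equation}\label{Eq nu}
\nu_p=\epsilon_p+\beta+\Phi,\qquad\Phi:=\sum_\alpha b_\alpha h_\alpha-\frac{\gamma}{n(1+a_0)}.
\end{equation}
For $z>0$ define
$$
A(z)=a_0+\sum_\alpha a_\alpha u_\alpha\one_{z<h_\alpha/u_\alpha},\qquad
B(z)=b_0+\sum_\alpha b_\alpha u_\alpha\one_{z<h_\alpha/u_\alpha}.
$$
We have $\varphi(0)=\beta$ and $\varphi'(t)=1+A(\varphi(t)/n)$ away from finitely many points. For large $t$ we also have $\varphi(t)=\gamma+(1+a_0)t$, and so
$$
\frac{\gamma}{n(1+a_0)}=\frac{\varphi(t)}{n(1+a_0)}-\frac tn
=\int_0^{\varphi(t)/n}\frac{dz}{1+a_0}-\int_{\beta/n}^{\varphi(t)/n}\frac{dz}{1+A(z)}.
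$$
Since $\sum_\alpha b_\alpha h_\alpha=\int_0^\infty(B-b_0)\,dz$, this gives
\begin{equation}\label{Eq integral}
\Phi=\int_0^\infty\left(B(z)-1+\frac{\one_{z>\beta/n}}{1+A(z)}\right)dz.
\end{equation}

\smallskip
\emph{Step 3: bounding the numbers $h_\alpha$.} Suppose that $\ell$ roots are counted in $A(z)$. The expression
$$
B(z)-1+\frac1{1+A(z)}=\sum_j\frac{a_j}{1+a_j}-\frac{\sum_ja_j}{1+\sum_ja_j},
$$
with sums over these roots, is non-decreasing in each $a_j$. It vanishes for $\ell\leq1$. For $\ell\geq2$, using $a_j\geq1/m$, it is at least
$$
\frac\ell{m+1}-\frac\ell{m+\ell}\geq\frac{\ell}{(m+1)(m+2)}.
$$
By $(*)$, we have $\ell\geq2$ whenever a non-zero root is counted. Integrating and using \eqref{Eq nu} and \eqref{Eq integral}, we obtain
$$
\nu_p\geq\beta+\Phi\geq\frac{\sum_\alpha h_\alpha}{(m+1)(m+2)}.
$$
To prove the DCC we may assume that $\nu_p$ is bounded above. By \eqref{Eq h}, there are then finitely many possibilities for the tuple $(h_\alpha)$, including its length. We fix one of them.

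\smallskip
\emph{Step 4: monotonicity.} Regard \eqref{Eq integral} as a function of independent variables $n,u_\alpha\in\ZZ_{>0}$ and $a_0,a_\alpha\in\frac1m\ZZ_{\geq0}$. We claim that it is non-decreasing in each of them.

For $n$ this is clear. The derivative of the integrand with respect to $a_\alpha$ is
$$
u_\alpha\one_{z<h_\alpha/u_\alpha}\left(\frac1{(1+a_\alpha)^2}-\frac{\one_{z>\beta/n}}{(1+A(z))^2}\right)\geq0,
$$
and the same computation applies to $a_0$.

Finally consider $u=u_\alpha$, and put $a=a_\alpha$, $h=h_\alpha$. Write $A=A_1+au\one_{z<h/u}$, where $A_1$ is non-increasing in $z$ and independent of $u$. The integral of $B-b_0$ does not depend on $u$. After the substitution $z=\tau/u$, we see that $\Phi$ equals a quantity independent of $u$, minus
$$
\int_0^h\frac{a\,\one_{\tau>u\beta/n}}{\bigl(1+A_1(\tau/u)\bigr)\bigl(1+A_1(\tau/u)+au\bigr)}\,d\tau.
$$
This integrand is non-increasing in $u$, which proves the claim.

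Every sequence of values of these finitely many variables has a subsequence along which each variable is non-decreasing. Hence the values of $\Phi$ satisfy the DCC. The proposition now follows from \eqref{Eq extra} and \eqref{Eq nu}.
\end{proof}

\begin{remark}
Take $m=1$, $\beta=a_0=0$, and a single packet with $a_\alpha=h_\alpha=1$ and $u_\alpha=2$. Then \eqref{Eq integral} gives $\Phi=1/6$, the extremal contribution found in \cite{GHL}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm pluri}]
It suffices to treat foliations with $P^2\leq V$, for an arbitrary $V$. Call a point $p$ \emph{large} if $n_p\geq7$, and put
$$
e_I':=P\cdot I-\sum_{p\in I\text{ large}}\Bigl(1-\frac1{n_p}\Bigr).
$$
By \eqref{Eq index}, we have $e_I'\in\frac1{60}\ZZ$ and $e_I'\geq-2$. Formula \eqref{Eq volume} becomes
\begin{equation}\label{Eq final}
P^2=\sum_I\beta_Ie_I'+\sum_{p\text{ not large}}\mu_p+\sum_{p\text{ large}}\nu_p.
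\end{equation}
The expression for $P\cdot I$ in \eqref{Eq index} is minus an orbifold Euler characteristic. If it is zero, then all $n_p$ along $I$ are at most $6$, so $e_I'=0$. Otherwise it is at least $1/42$. Hence the coefficients $\beta_I$ with $P\cdot I>0$ have sum at most $42V$.

It follows that the first sum in \eqref{Eq final} lies in $\frac1{60m}\ZZ\cap[-84V,\infty)$. The second sum lies in $\mathcal M$. At a large point $\beta_p\leq42V$, so $\beta_p$ takes finitely many values. By Proposition \ref{Prop local}, the third sum therefore lies in the monoid generated by a fixed DCC set of non-negative numbers. Thus $P^2$ lies in a DCC set depending only on $m$ and $V$.
\end{proof}

\subsection{Irregular surfaces and hyperelliptic fibrations}

Covariants of binary forms were applied to volumes of hyperelliptic fibrations by L\"u--Zhang \cite{LZ}. We need only one covariant, the fourth transvectant.

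\begin{proof}[Proof of Corollary \ref{Cor classes}]
Work on a reduced model. By Theorem \ref{Thm pluri}, it is enough to show that $h^0(K_\F)>0$ in case (1) and $h^0(4K_\F)>0$ in case (2).

(1) If every holomorphic $1$-form vanished on $T_\F$, the Albanese map would be constant along the leaves, and $\F$ would be algebraically integrable. So some $1$-form restricts to a non-zero section of $K_\F$.

(2) The fibration is not isotrivial, because $\F$ is of general type. Write its geometric generic fibre as $y^2=F(x)$, where $F$ is squarefree of degree $d=2g+2\geq6$. Up to a constant, the fourth transvectant of $F$ with itself is
$$
J(F)=d(d-1)FF''''-4(d-1)(d-3)F'F'''+3(d-2)(d-3)(F'')^2.
$$
It is a covariant of order $2d-8=4(g-1)$. Hence
$$
\omega:=\frac{J(F)}{F^2}\,dx^4=J(F)\Bigl(\frac{dx}y\Bigr)^4
$$
is a regular $4$-differential, independent of the coordinate $x$ and of the scaling of $F$. It therefore descends to the generic fibre, and defines a rational section of $4K_\F$ with no horizontal poles.

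We check that $\omega\neq0$. A solution of $J(F)=0$ is determined by its $3$-jet at a point where $F\neq0$, so the variety of solutions has dimension at most $4$. The $\mathrm{GL}_2$-orbit of a squarefree form of degree $d$ has dimension $4$. So the squarefree solutions form finitely many orbits, and $\omega=0$ would force isotriviality.

It remains to exclude a pole along a component $\Gamma$ of a fibre. At the generic point of $\Gamma$, the bundle $K_\F$ is generated by $d_\F\psi$ for any function $\psi$ that is regular there and non-constant on $\Gamma$. The absence of a pole can thus be checked after a finite base change and normalization. After a suitable base change and choice of $x$, the valuation of $\Gamma$ restricts to the Gauss valuation on rational functions of $x$. Then $x$ is non-constant on $\Gamma$. Differentiation with respect to $x$ does not decrease the Gauss valuation of a polynomial, so $J(F)/F^2$ is regular along $\Gamma$. Hence $\omega\in H^0(4K_\F)$.
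\end{proof}

\end{document}
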